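\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rhp}[theorem]{RH problem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the large gap asymptotics\\ for the thinned hard edge Pearcey process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai, Xu and Zhang obtained the large gap asymptotics of the thinned hard edge Pearcey process, with the constant term, from a $3\times3$ Riemann--Hilbert problem and a Hamiltonian system of twelve equations. We give a short proof that needs neither. The determinant is attached to a $2\times2$ problem with elementary jumps, and its logarithmic derivative in the thinning parameter is written as a sum of two residues. The whole expansion, including the Barnes $G$-function, is then read off at two saddle points. We also recover the Hamiltonian representation of Dai, Xu and Zhang and their asymptotics of the Hamiltonian.
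\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

A small number of determinantal point processes govern the local statistics of large random matrices. Suppose that each particle of such a process is kept independently with probability $\gamma$. The probability that an interval contains none of the remaining particles is the Fredholm determinant $\det(I-\gamma\mathcal K)$, where $\mathcal K$ is the correlation operator restricted to the interval. For $0<\gamma<1$, its behavior on long intervals is known for the sine \cite{BW}, Airy \cite{BB}, Bessel \cite{BIP} and Pearcey \cite{DXZP} processes, among others. In each case the constant term involves the Barnes $G$-function, and it is the hardest term to obtain.

Our subject is the hard edge Pearcey process. For $\alpha>-1$ and $\rho\in\R$, its kernel is
\begin{equation}\label{eq:K}
K_\alpha(x,y)=\frac1{(2\pi i)^2}\int_{\gamma_\sigma}\int_{\gamma_\tau}
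\frac{e^{x\sigma+\rho/\sigma+1/(2\sigma^2)}}{e^{y\tau+\rho/\tau+1/(2\tau^2)}}
\Big(\frac\sigma\tau\Big)^{\alpha}\frac{\ud\tau\ud\sigma}{\tau-\sigma},\qquad x,y>0 .
\end{equation}
Here $\gamma_\sigma$ is a clockwise loop in the left half-plane, tangent to the imaginary axis at $0$. The contour $\gamma_\tau$ comes from $+\infty$, encircles $\gamma_\sigma$ counterclockwise and returns to $+\infty$, and $\arg\sigma,\arg\tau\in(0,2\pi)$. The process was found by Desrosiers and Forrester \cite{DF} in a chiral ensemble with a source. Formula \eqref{eq:K} is due to Kuijlaars, Mart\'{\i}nez-Finkelshtein and Wielonsky \cite{KMW}, who derived it for non-intersecting squared Bessel paths at the time they reach the origin. Delvaux and Vet\H{o} \cite{DV} showed that the two descriptions agree.

The large gap asymptotics of the thinned process were established by Dai, Xu and Zhang \cite{DXZ}. They start from a $3\times3$ Riemann--Hilbert (RH) problem and derive from it a Hamiltonian system for twelve functions. They analyze the RH problem for both long and short intervals, find the asymptotics of all twelve functions, and insert these into an action integral to get the constant. We show that their theorem has a much shorter proof. The statements and the method are described in the next section.

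\section{Main results}

Let $\mathcal K_{s,\alpha}$ be the integral operator on $(0,s)$ with kernel \eqref{eq:K}, and put
\begin{equation}
F(s;\gamma,\rho):=\ln\det(I-\gamma\mathcal K_{s,\alpha}),\qquad \beta:=\frac1{2\pi i}\ln(1-\gamma).
\end{equation}
The determinant is given by its Fredholm series. It equals $\mathbb E(1-\gamma)^{\mathcal N(s)}$, where $\mathcal N(s)$ is the number of particles in $(0,s)$, so it is positive for $0\le\gamma<1$. Our main goal is the following result, which is \cite[Theorem 2.2]{DXZ}.

\begin{theorem}\label{thm:F}
Let $\alpha>-1$ and let $G$ be the Barnes $G$-function. As $s\to+\infty$,
\begin{align}
F(s;\gamma,\rho)={}&\frac{3\sqrt3\,\beta i}{2}s^{\frac23}-\sqrt3\,\rho\beta i\,s^{\frac13}-\frac{2\beta^2}{3}\ln s\nonumber\\
&+\ln\big(G(1+\beta)G(1-\beta)\big)-2\beta^2\ln3-\frac{2\alpha\beta\pi i}{3}+\Boh(s^{-\frac13}),\label{eq:main}
\end{align}
uniformly for $\gamma$ in compact subsets of $[0,1)$ and $\rho$ in compact subsets of $\R$.
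\end{theorem}

The proof gives a little more. Formula \eqref{eq:sharp} below expresses $F$ through the saddle points of an elementary function, with error $\Boh(s^{-2/3}\ln s)$.

In \cite{DXZ}, Theorem \ref{thm:F} is deduced from a Hamiltonian representation of $F$. We do not need this representation, but it follows with little extra work and we include it. Consider the system
\begin{equation}\label{eq:system}
\begin{aligned}
\bv q_0'&=\frac{\bv p_1^t\bv q_0}{s}\,\bv q_1, &\qquad \bv q_1'&=\mathsf A\bv q_1+\frac{\bv p_0^t\bv q_1}{s}\,\bv q_0, &\qquad \bv p_0^t\bv q_0&=-\alpha,\\
\bv p_0'&=-\frac{\bv p_0^t\bv q_1}{s}\,\bv p_1, & \bv p_1'&=-\mathsf A^t\bv p_1-\frac{\bv p_1^t\bv q_0}{s}\,\bv p_0, & \bv p_1^t\bv q_1&=0
\end{aligned}
\end{equation}
for four functions of $s$ with values in $\mathbb C^3$, where $\mathsf A(x_1,x_2,x_3)^t=(x_2,x_3,0)^t$. Its Hamiltonian is
\[
H(s):=\bv p_1^t\mathsf A\bv q_1+\frac1s(\bv p_1^t\bv q_0)(\bv p_0^t\bv q_1).
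\]
The next statement is \cite[Theorem 2.1]{DXZ} in vector notation.

\begin{theorem}\label{thm:H}
For $0<\gamma\le1$, the system \eqref{eq:system} has a solution on $(0,+\infty)$ such that $H(s)=\Boh(s^\alpha)$ as $s\to0^+$ and $F(s;\gamma,\rho)=\int_0^sH(t)\ud t$. If $0<\gamma<1$, then, as $s\to+\infty$,
\begin{equation}\label{eq:Hasy}
H(s)=\frac{\sqrt3\,\beta i}{s^{1/3}}-\frac{\sqrt3\,\rho\beta i}{3s^{2/3}}-\frac{2\beta^2}{3s}-\frac{2\beta i}{3\sqrt3\,s}\cos(2\psi(s))+\Boh(s^{-\frac43}),
\end{equation}
where
\[
\psi(s)=\frac{\alpha\pi}3+\arg\Gamma(1-\beta)-\beta i\ln\big(9s^{\frac23}\big)+\frac{\sqrt3}2\Big(\rho s^{\frac13}-\frac32s^{\frac23}\Big).
\]
\end{theorem}

The proof of Theorem \ref{thm:F} has three steps. First, we integrate out $x$ and $y$ in the traces of $\mathcal K_{s,\alpha}$. The endpoint $0$ drops out, and we are left with a $2\times2$ RH problem for a function $Y$ whose jumps contain only $e^{\pm V}$, with $V'$ rational. Second, we prove the exact formula
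\[
\partial_\beta F=\Big(\Res_{z=0}+\Res_{z=\infty}\Big)V'\,(Y^{-1}\partial_\beta Y)_{11}.
\]
Third, for large $s$, we approximate $(Y^{-1}\partial_\beta Y)_{11}$ by a logarithm plus a rational function with double poles at two saddle points of $V$. Since $V'$ vanishes there, \emph{only the leading coefficients of the double poles contribute}. These coefficients come directly from the local model, and they contain the logarithmic derivative of $G(1+\beta)G(1-\beta)$.

The ingredients have precedents. The first step is due to Girotti \cite{Gir} for $\gamma=1$, following Bertola and Cafasso \cite{BC}. The formula of the second step is an instance of the one-form of Its, Lisovyy and Prokhorov \cite{ILP}, which builds on work of Malgrange and Bertola \cite{Ber} and was applied to thinned processes in \cite{BIP}. The local model is the parabolic cylinder parametrix of Its \cite{Its} and Deift and Zhou \cite{DZ}. The closest asymptotic analyses are those of Charlier and Claeys \cite{CC} for the Wright and Meijer-$G$ kernels, and of Xia, Hao, Xu, Zhang and Zhao \cite{XHXZZ} for higher order Airy kernels. They also use $2\times2$ problems with saddle points, but they reach the constant through contour integrals of the local parametrix. Our contribution is to combine the first two steps and to make the observation in the third, so that no such integral occurs.

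No result of these papers or of \cite{DXZ} is assumed. We quote only the resolvent formula for integrable kernels, the $L^2$ boundedness of the Cauchy operator, and classical formulas for special functions.

Section \ref{sec:RH} sets up the RH problem, and Section \ref{sec:diff} proves the differential identities. Section \ref{sec:asy} contains the asymptotic analysis. The theorems are proved in Section \ref{sec:proofs}, and the local model is constructed in Appendix \ref{app}.

\section{An RH formulation}\label{sec:RH}

\subsection{A determinant with an elementary kernel}

Fix constants $r>0$ and $V_0\in\R$, to be chosen in Section \ref{sec:asy}. With the principal logarithm, set
\begin{equation}\label{eq:V}
V(z;x):=\frac{r^2z^2}{2}-\rho rz-\frac{x}{rz}-\alpha\ln z,\qquad V(z):=V(z;s),\qquad w(z):=e^{V(z)-V_0}.
\end{equation}
Let $\Sigma_1$ be the line $\Re z=2$, oriented upwards. Let $\Sigma_2$ be the counterclockwise boundary of the sector $\{|z|<1,\ |\arg z|<3\pi/4\}$; see Figure \ref{fig}. Substitute $\sigma=-1/(rz)$ and $\tau=-1/(ru)$ in \eqref{eq:K}. Up to deformation, $\gamma_\sigma$ becomes $\Sigma_1$ and $\gamma_\tau$ becomes $\Sigma_2$ with reversed orientation. Hence
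\begin{equation}\label{eq:K2}
K_\alpha(x,y)=\frac1{(2\pi i)^2}\int_{\Sigma_1}\int_{\Sigma_2}\frac{e^{V(z;x)-V(u;y)}}{z-u}\,\frac{\ud u\ud z}{r\,uz}.
\end{equation}
For small $y$ we may shrink $\Sigma_2$ to $y\Sigma_2$ and rescale $u$ by $y$. This shows that $y^{-\alpha}K_\alpha(x,y)$ is analytic on $[0,\infty)^2$. In particular, the Fredholm series is entire in $\gamma$ and analytic in $s>0$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.6,>=stealth]
\begin{scope}
\draw[thick] (0,0)--(-135:1) arc (-135:135:1)--cycle;
\draw[thick,->] (0:1) arc (0:8:1);
\draw[thick] (2,-1.4)--(2,1.4);
\draw[thick,->] (2,0)--(2,0.15);
\fill (0,0) circle (0.025);
\node at (-0.18,0) {$0$};
\node at (1.2,-0.25) {$\Sigma_2$};
\node at (2.22,-0.25) {$\Sigma_1$};
\end{scope}
\begin{scope}[xshift=4.6cm]
\draw[thick] (0,0)--(-135:1) arc (-135:135:1)--cycle;
\draw[thick,->] (0:1) arc (0:18:1);
\draw[thick] (0.5,-1.4)--(0.5,1.4);
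\draw[thick,->] (0.5,0)--(0.5,0.35);
\draw[dashed] (60:1) circle (0.2);
\draw[dashed] (-60:1) circle (0.2);
\fill (0,0) circle (0.025);
\node at (-0.18,0) {$0$};
\node at (0.75,0) {$\Omega_1$};
\node at (1.45,0.3) {$\Omega_2$};
\node at (-0.3,1.25) {$\Omega_3$};
\node at (0.05,0.55) {$\Omega_4$};
\node at (0.9,1.1) {$D_+$};
\node at (0.9,-1.1) {$D_-$};
\end{scope}
\end{tikzpicture}
\caption{The jump contours for $Y$ (left) and for $S$ (right).}\label{fig}
\end{figure}

Let $\cA:L^2(\Sigma_2)\to L^2(\Sigma_1)$ be the Hilbert--Schmidt operator with kernel
\[
\cA(z,u):=\frac{w(z)^{1/2}w(u)^{-1/2}}{2\pi i\,(z-u)},
\]
and let $\cA^t$ have the transposed kernel. All kernels on contours act with respect to the complex line element.

\begin{proposition}\label{prop:dual}
For all $\gamma\in\mathbb C$, we have $\det(I-\gamma\mathcal K_{s,\alpha})=\det(I-\gamma\cA\cA^t)$.
\end{proposition}

\begin{proof}
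Both sides are entire in $\gamma$, so it suffices to compare the Taylor coefficients of their logarithms. That is, we need
\[
\int_{(0,s)^n}\prod_{j=1}^nK_\alpha(x_j,x_{j+1})\ud x_1\cdots\ud x_n=\tr(\cA\cA^t)^n,
\]
with indices taken modulo $n$. Write the $j$-th factor as in \eqref{eq:K2}, with variables $z_j,u_j$. The resulting integral converges absolutely, because $\int_0^s|e^{x/(ru)}|\ud x=\Boh(|u|)$ on $\Sigma_2$ and $\alpha>-1$. The integral over $x_{j+1}$ is
\[
\int_0^s e^{\frac xr\left(\frac1{u_j}-\frac1{z_{j+1}}\right)}\frac{\ud x}{r\,u_jz_{j+1}}
=\frac{e^{\frac sr\left(\frac1{u_j}-\frac1{z_{j+1}}\right)}-1}{z_{j+1}-u_j}.
\]
The term $-1$ contributes nothing. Indeed, it leads to the integral over $\Sigma_2$ of $e^{-V(u;0)}/((z_j-u)(z_{j+1}-u))$, and this function is analytic inside $\Sigma_2$ and $\Boh(|u|^\alpha)$ at $0$. What remains is
\[
\frac1{(2\pi i)^{2n}}\int_{\Sigma_1^n}\int_{\Sigma_2^n}\prod_{j=1}^n\frac{w(z_j)\,w(u_j)^{-1}\ud u_j\ud z_j}{(z_j-u_j)(z_{j+1}-u_j)}=\tr(\cA\cA^t)^n .\qedhere
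\]
\end{proof}

\subsection{A $2\times2$ RH problem}

On $L^2(\Sigma_1)\oplus L^2(\Sigma_2)$, the operator $L:=\left(\begin{smallmatrix}0&\gamma\cA\\ \cA^t&0\end{smallmatrix}\right)$ has the kernel $\xi(z)^t\eta(z')/(z-z')$, where
\[
\xi=\frac{\gamma w^{1/2}}{2\pi i}\,\bv e_1,\quad \eta=w^{1/2}\bv e_2\quad\text{on }\Sigma_1,\qquad
\xi=-\frac{w^{-1/2}}{2\pi i}\,\bv e_2,\quad \eta=w^{-1/2}\bv e_1\quad\text{on }\Sigma_2 .
\]
Here $\bv e_k$ are the standard basis vectors. By Proposition \ref{prop:dual}, $I-L$ is invertible for $\gamma$ in a complex neighborhood of $[0,1)$. We use the basic theorem on integrable kernels \cite{IIKS,DIZ}. It states that, since $\xi^t\eta=0$, the matrix
\begin{equation}\label{eq:Y}
Y(z):=I-\int_{\Sigma_1\cup\Sigma_2}\frac{\big((I-L)^{-1}\xi\big)(u)\,\eta(u)^t}{u-z}\ud u
\end{equation}
has determinant $1$ and jump $I-2\pi i\,\xi\eta^t$, and that the kernel of $(I-L)^{-1}L$ is
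\begin{equation}\label{eq:resolvent}
\cR_L(z,z')=\frac{\eta(z')^tY(z')^{-1}Y(z)\xi(z)}{z-z'} .
\end{equation}
As usual, the $+$ side of a contour is on its left. We claim that $Y$ solves the following problem.

\begin{rhp}\label{rhp:Y}\hfill
\begin{enumerate}
\item[\rm(1)] $Y$ is analytic and bounded in $\mathbb C\setminus(\Sigma_1\cup\Sigma_2)$.
\item[\rm(2)] $Y_+=Y_-J_k$ on $\Sigma_k$, where
$J_1=\begin{pmatrix}1&-\gamma w\\0&1\end{pmatrix}$ and $J_2=\begin{pmatrix}1&0\\w^{-1}&1\end{pmatrix}$.
\item[\rm(3)] $Y$ has an asymptotic power series in $z$ at $0$, and one in $1/z$ with leading term $I$ at $\infty$. Both hold uniformly in all directions and can be differentiated in $z$ and $\gamma$.
\end{enumerate}
\end{rhp}

To see the boundedness and item (3), write \eqref{eq:Y} in terms of the columns of $Y$:
\[
Y^{(1)}(z)=\bv e_1+\frac1{2\pi i}\int_{\Sigma_2}\frac{Y^{(2)}(u)}{w(u)}\frac{\ud u}{u-z},\qquad
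Y^{(2)}(z)=\bv e_2-\frac\gamma{2\pi i}\int_{\Sigma_1}w(u)Y^{(1)}(u)\frac{\ud u}{u-z}.
\]
Thus $Y^{(1)}$ is analytic near $\Sigma_1\cup\{\infty\}$, and $Y^{(2)}$ is analytic near $\Sigma_2$, including $0$. Moreover, $w$ decays faster than any power in sectors around the ends of $\Sigma_1$, and so does $w^{-1}$ in sectors around the ends of $\Sigma_2$ at $0$. We may therefore bend the contours away from $z$ and expand $1/(u-z)$, which proves the claim.

\section{Differential identities}\label{sec:diff}

Residues at $0$ and $\infty$ will refer to the series in item (3) of RH problem \ref{rhp:Y}. Thus $\Res_{0}$ is the coefficient of $z^{-1}$ at $0$, and $\Res_{\infty}$ is minus the coefficient of $z^{-1}$ at $\infty$. A prime denotes $\partial_z$, and $\sigma_3=\mathrm{diag}(1,-1)$. Only the first identity below is needed for Theorem \ref{thm:F}.

\begin{proposition}\label{prop:diff}
For $0<\gamma<1$,
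\begin{align}
\partial_\beta F&=\Big(\Res_{z=0}+\Res_{z=\infty}\Big)V'\,(Y^{-1}\partial_\beta Y)_{11},\label{eq:dbeta}\\
\partial_sF&=\frac1r\,(Y^{-1}Y')_{11}(0).\label{eq:ds}
\end{align}
\end{proposition}

\begin{proof}
Put $M=Y^{-1}Y'$ and $N=Y^{-1}\partial_\gamma Y$. By \eqref{eq:resolvent},
\begin{equation}\label{eq:diag}
2\pi i\,\cR_L(z,z)=\gamma wM_{21}\ \text{ on }\Sigma_1,\qquad 2\pi i\,\cR_L(z,z)=-w^{-1}M_{12}\ \text{ on }\Sigma_2 .
\end{equation}
The diagonal blocks of $\cR_L$ are $\gamma\cA\cA^t(I-\gamma\cA\cA^t)^{-1}$ and $\gamma\cA^t\cA(I-\gamma\cA^t\cA)^{-1}$. By Proposition \ref{prop:dual}, the trace of the first block is $-\gamma\partial_\gamma F$. Hence
\begin{equation}\label{eq:dgamma}
\partial_\gamma F=-\frac1{2\pi i}\int_{\Sigma_1}wM_{21}\ud z .
\end{equation}

Let $\widehat M=M+\frac12V'\sigma_3$. Since $J_k'=\frac12V'[\sigma_3,J_k]$, we have on $\Sigma_k$
\[
\widehat M_+=J_k^{-1}\widehat M_-J_k,\qquad N_+=J_k^{-1}N_-J_k+J_k^{-1}\partial_\gamma J_k .
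\]
Consider the scalar function
\[
q:=\tr(\widehat MN)=V'N_{11}+\tr(MN),
\]
where we used $\tr N=0$. It has no jump on $\Sigma_2$, and $q_+-q_-=-wM_{21}$ on $\Sigma_1$. As $V'$ is rational, the only other finite singularity of $q$ is a pole at $0$. Apply the residue theorem to the two parts into which $\Sigma_1$ cuts a large disc. This turns \eqref{eq:dgamma} into $\partial_\gamma F=(\Res_0+\Res_\infty)q$. The term $\tr(MN)$ is bounded at $0$ and $\Boh(z^{-3})$ at $\infty$, so it has no residues. Multiplying by $\mathrm d\gamma/\mathrm d\beta$ gives \eqref{eq:dbeta}.

For \eqref{eq:ds}, note that $\partial_s\cA(z,u)=\frac1{2r}(u^{-1}-z^{-1})\cA(z,u)$ when $r$ and $V_0$ are held fixed. Differentiating $\ln\det(I-\gamma\cA\cA^t)$, we get
\[
r\,\partial_sF=\Big(\int_{\Sigma_1}-\int_{\Sigma_2}\Big)\cR_L(z,z)\frac{\ud z}z
=\frac1{2\pi i}\int_{\Sigma_1\cup\Sigma_2}(M_{11,+}-M_{11,-})\frac{\ud z}{z}=M_{11}(0).
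\]
The second equality uses \eqref{eq:diag} and the jumps of $\widehat M$, and the third is Cauchy's formula.
\end{proof}

\section{Asymptotic analysis of the RH problem for $Y$ as $s\to+\infty$}\label{sec:asy}

We now take $r=s^{1/3}$, so that
\[
V(z)=r^2\theta(z)-\rho rz-\alpha\ln z,\qquad \theta(z):=\frac{z^2}2-\frac1z .
\]
At $z_0:=e^{\pi i/3}$ we have $\theta'(z_0)=0$ and $\theta''(z_0)=3$. For large $r$, $V$ therefore has simple saddle points
\begin{equation}\label{eq:saddle}
z_+=z_0+\Boh(r^{-1}),\qquad z_-=\overline{z_+},\qquad\text{with}\quad V''(z_\pm)=3r^2+\Boh(r).
\end{equation}
We choose $V_0=\Re V(z_+)=-\frac34r^2+\Boh(r)$, so that $w_0:=w(z_+)$ has modulus $1$. Let $D_+$ be a small fixed disc centered at $z_0$, and let $D_-$ be its mirror image in the real axis.

Fix $\beta_0\in i(0,\infty)$. All estimates are uniform for $\rho$ in a compact set and for complex $\beta$ within distance $1/\ln r$ of the segment $[0,\beta_0]$, with $\gamma=1-e^{2\pi i\beta}$. For such $\beta$, the powers $r^{\pm\beta}$ are bounded. We write
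\[
f^*(z;\beta):=\overline{f(\bar z;-\bar\beta)} .
\]
This operation preserves analyticity, commutes with $\partial_z$ and anticommutes with $\partial_\beta$. Also $\beta^*=-\beta$, $\gamma^*=\gamma$ and $w^*=w$.

\subsection{First transformation: $Y\to S$}

We move $\Sigma_1$ to the line $\Re z=\frac12$, which crosses $\Sigma_2$ at $z_0$ and $\bar z_0$. This line and $\Sigma_2$ divide the plane into the regions $\Omega_1,\dots,\Omega_4$ of Figure \ref{fig}. The regions $\Omega_1,\Omega_2$ lie to the right of the line, and $\Omega_1,\Omega_4$ lie inside $\Sigma_2$. By the jump relations, $Y$ extends from the region between $\Sigma_1$ and $\Sigma_2$ to an analytic function $\widetilde Y$ on $\Re z>0$. Define
\begin{equation}\label{eq:Q}
J_3:=\begin{pmatrix}1&0\\ \frac1{(1-\gamma)w}&1\end{pmatrix},\qquad
Q_1:=J_1^{-1}J_3,\quad Q_2:=J_1^{-1},\quad Q_3:=I,\quad Q_4:=J_2 .
\end{equation}
Set $S:=\widetilde YQ_j$ in $\Omega_j\cap\{\Re z>0\}$, and $S:=Y$ for $\Re z\le0$. Then $S=Y$ outside the strip $\frac12\le\Re z\le2$. The jump of $S$ is $J_1$ on the line outside $\Sigma_2$. On $\Sigma_2$ it is $J_2$ to the left of the line and $J_3$ to the right. On the chord $(\bar z_0,z_0)$ it is
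\[
J_3^{-1}J_1J_2=\begin{pmatrix}1-\gamma&-\gamma w\\0&(1-\gamma)^{-1}\end{pmatrix}.
\]

A direct calculation gives
\[
\Re\theta(z)+\frac34=\begin{cases}
-\frac12\big(|z|-|z|^{-1}\big)^2,&\Re z=\frac12,\\[2pt]
\big(\Re z-\frac12\big)^2,&|z|=1,\\[2pt]
\frac34+\frac1{\sqrt2\,|z|},&\arg z=\pm\frac{3\pi}4 .
\end{cases}
\]
Hence there is $\kappa>0$ such that, for large $r$ and $z\notin D_+\cup D_-$,
\begin{equation}\label{eq:small}
|w(z)|\le e^{-\kappa r^2|z|^2}\ \text{ on }\Re z=\tfrac12,\qquad |w(z)|^{-1}\le e^{-\kappa r^2/|z|}\ \text{ on }\Sigma_2 .
\end{equation}

\subsection{Global parametrix}

Outside the discs, the only part of the jump that is not small is $(1-\gamma)^{\sigma_3}$ on the chord. The global parametrix is therefore $\delta^{\sigma_3}$, where
\begin{equation}
\delta(z):=\Big(\frac{z-z_+}{z-z_-}\Big)^{\beta}.
\end{equation}
We take the branch that is analytic outside the discs and the chord, with $\delta(\infty)=1$. Then $\delta_+=(1-\gamma)\delta_-$ on the chord, and $\delta^*=\delta$.

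\subsection{Local parametrices near the saddle points}

In $D_+$ we define a conformal map $\zeta$ and a function $E$ by
\begin{equation}\label{eq:zeta}
\tfrac12\zeta(z)^2=V(z)-V(z_+),\quad \zeta'(z_+)\sim\sqrt3\,r,\qquad
E(z):=w_0^{1/2}\Big(\frac{z-z_+}{(z-z_-)\zeta(z)}\Big)^{\beta},
\end{equation}
with the principal power. The function $E$ is analytic in $D_+$, and $E^{\pm1}=\Boh(1)$. With the entire matrix $Z$ of Lemma \ref{lem:PC}, let
\[
P:=E^{\sigma_3}Z(\zeta)\,w_0^{-\sigma_3/2}Q_j\quad\text{in }D_+\cap\Omega_j,\qquad P:=P^*\quad\text{in }D_- .
\]
The factor $Q_j=Q_j^*$ cancels in $SP^{-1}$, so $SP^{-1}$ is analytic in both discs.

At $z_0$, the regions $\Omega_1,\dots,\Omega_4$ occupy the angles between the successive directions $-\frac\pi2$, $-\frac\pi6$, $\frac\pi2$, $\frac{5\pi}6$, $\frac{3\pi}2$. The $j$-th closed angle lies inside the $j$-th open sector of Lemma \ref{lem:PC}. If $D_+$ is small and $r$ is large, the lemma thus applies on all of $\partial D_+$, where $|\zeta|$ is of order $r$. Since $w=w_0e^{\zeta^2/2}$ and $E=w_0^{1/2}\delta\zeta^{-\beta}$ there, we get
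\begin{equation}\label{eq:match}
P\delta^{-\sigma_3}=I+W_1+W_2+\begin{pmatrix}\Boh(r^{-4})&\Boh(r^{-3})\\ \Boh(r^{-3})&\Boh(r^{-4})\end{pmatrix}\qquad\text{on }\partial D_+ .
\end{equation}
Here, with the constants $\mathfrak b,\mathfrak c$ of \eqref{eq:bc},
\[
W_1=\frac1\zeta\begin{pmatrix}0&\mathfrak bE^2\\ \mathfrak cE^{-2}&0\end{pmatrix},\qquad
W_2=\frac{\beta}{2\zeta^2}\begin{pmatrix}\beta-1&0\\0&-\beta-1\end{pmatrix}.
\]
Setting $W_k:=W_k^*$ on $\overline{D_-}$, we have \eqref{eq:match} on $\partial D_-$ as well.

Let $B$ and $C$ be the residues at $z_+$ of $(W_1)_{12}$ and $(W_1)_{21}$, and let $\Delta:=z_+-z_-=i|\Delta|$. From \eqref{eq:zeta} and \eqref{eq:bc},
\begin{equation}\label{eq:BC}
BC=-\frac{\beta}{V''(z_+)},\qquad
C=\frac{\Gamma(1-\beta)e^{-\beta\pi i}}{\sqrt{2\pi}\,i}\,\frac{(\zeta'(z_+)|\Delta|)^{2\beta}}{w_0\,\zeta'(z_+)} .
\end{equation}
Consequently,
\begin{equation}\label{eq:ratio}
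\frac C{C^*}=-\frac{\overline{\zeta'(z_+)}}{\zeta'(z_+)}\,\frac{\Gamma(1-\beta)}{\Gamma(1+\beta)}\,\frac{\Lambda^{2\beta}}{w_0^2},
\qquad \Lambda:=|V''(z_+)\Delta^2| .
\end{equation}

\subsection{Final transformation and the small norm RH problem}

Put $R:=SP^{-1}$ in $D_\pm$ and $R:=S\delta^{-\sigma_3}$ elsewhere. Its jump contour $\Sigma_R$ does not depend on $s$. It consists of the circles $\partial D_\pm$, oriented clockwise, and the parts of $\Sigma_2$ and of $\Re z=\frac12$ outside the discs. Write $R_+=R_-(I+W)$. On the circles, $I+W$ is given by \eqref{eq:match}. On the rest of $\Sigma_R$, $W$ is bounded by a constant times the right-hand sides in \eqref{eq:small}. Also, $R$ is bounded, $\det R=1$, and $R=I+\Boh(z^{-1})$ at $\infty$.

We approximate the entries of $R$ by the rational functions
\begin{equation}\label{eq:abc}
b(z):=\frac B{z-z_+}+\frac{B^*}{z-z_-},\qquad c(z):=\frac C{z-z_+}+\frac{C^*}{z-z_-},\qquad a:=a_0+a_0^*,
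\end{equation}
where $a_0$ is the principal part at $z_+$ of $(W_2)_{11}+\big(b-(W_1)_{12}\big)(W_1)_{21}$. Since $b-(W_1)_{12}$ is analytic at $z_+$,
\begin{equation}\label{eq:a0}
a_0(z)=\frac{\beta(\beta-1)}{2V''(z_+)(z-z_+)^2}+\frac{d}{z-z_+}
\end{equation}
for some $d$ independent of $z$. The value of $d$ plays no role in Theorem \ref{thm:F}.

\begin{proposition}\label{prop:asy}
Let $\beta\in[0,\beta_0]$, and let $\partial$ be $\partial_z$ or $\partial_\beta$. Then
\begin{equation}\label{eq:Yasy}
(Y^{-1}\partial Y)_{11}=\partial\ln\delta+\partial a-b\,\partial c+\Boh(r^{-4}\ln r),
\end{equation}
in the sense that the estimate holds for each coefficient of the series at $0$ and at $\infty$.
\end{proposition}

\begin{proof}
Let $\cC f(z)=\frac1{2\pi i}\int_{\Sigma_R}\frac{f(u)}{u-z}\ud u$. The boundary value operator $\cC_-$ is bounded on $L^2(\Sigma_R)$, and $W=\Boh(r^{-1})$ in $L^2\cap L^\infty$. For large $r$, iteration of $R=I+\cC[R_-W]$ therefore gives the convergent series
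\begin{equation}\label{eq:Neumann}
R=I+\cC[W]+\cC\big[\cC_-[W]\,W\big]+\cdots .
\end{equation}
The right-hand side is analytic in $\beta$ in the $1/\ln r$-neighborhood of $[0,\beta_0]$.

The coefficients of $\cC f$ at $0$ and $\infty$ are the moments $\pm\frac1{2\pi i}\int u^jf(u)\ud u$, $j\in\mathbb Z$. By \eqref{eq:small}, each $u^jW(u)$ is exponentially small in $L^1\cap L^\infty$ off the circles, so only the circles matter. Insert \eqref{eq:match} into \eqref{eq:Neumann}, with $W_1=W_2=0$ off the circles. Recall that $W_1=\Boh(r^{-1})$ is off-diagonal and $W_2=\Boh(r^{-2})$ is diagonal. Hence the terms of order $r^{-1}$ and $r^{-3}$ are off-diagonal, and those of order $r^{-2}$ are diagonal. Coefficient by coefficient,
\[
R=I+\cC[W_1]+\cC\big[W_2+\cC_-[W_1]\,W_1\big]+\begin{pmatrix}\Boh(r^{-4})&\Boh(r^{-3})\\ \Boh(r^{-3})&\Boh(r^{-4})\end{pmatrix}.
\]
If $f$ is meromorphic in the discs, its Cauchy integral over the circles equals, outside the discs, the sum of its principal parts. Using also $\cC_-[W_1]=\cC_+[W_1]-W_1$, we obtain
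\[
R_{11}=1+a+\Boh(r^{-4}),\quad R_{12}=b+\Boh(r^{-3}),\quad R_{21}=c+\Boh(r^{-3}),\quad R_{22}=1+\Boh(r^{-2}),
\]
with $a=\Boh(r^{-2})$ and $b,c=\Boh(r^{-1})$. By Cauchy's inequality, applying $\partial_\beta$ to any of these estimates costs at most a factor $\ln r$. Finally, $Y$ and $R\delta^{\sigma_3}$ have the same series at $0$ and $\infty$, so
\[
(Y^{-1}\partial Y)_{11}=\partial\ln\delta+R_{22}\,\partial R_{11}-R_{12}\,\partial R_{21},
\]
and \eqref{eq:Yasy} follows.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:F}}

Insert \eqref{eq:Yasy} into \eqref{eq:dbeta}. Since $V'$ is a Laurent polynomial with coefficients $\Boh(r^2)$, the error term contributes $\Boh(r^{-2}\ln r)$. For the other terms we use that the residues of a rational function add up to zero.

First, $\partial_\beta\ln\delta=\int_{z_-}^{z_+}\frac{\mathrm du}{u-z}$, and the residues of $V'(z)/(u-z)$ at $z=0$ and $z=\infty$ add up to $V'(u)$. This term therefore contributes $V(z_+)-V(z_-)$.

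Second, the contribution of $V'(\partial_\beta a-b\,\partial_\beta c)$ is minus the sum of its residues at $z_\pm$. At $z_+$, the factor $V'$ has a simple zero and the other factor has at most a double pole. By \eqref{eq:abc}, \eqref{eq:a0} and \eqref{eq:BC}, the residue at $z_+$ is
\[
X:=\partial_\beta\frac{\beta(\beta-1)}2-V''(z_+)\,B\,\partial_\beta C=\beta-\frac12+\beta\,\partial_\beta\ln C .
\]
Since $*$ fixes $V',a,b,c$ and anticommutes with $\partial_\beta$, the residue at $z_-$ is $-X^*$. The contribution is thus $X^*-X=-2\beta-\beta\,\partial_\beta\ln(C/C^*)$. With \eqref{eq:ratio}, we arrive at
\[
\partial_\beta F=V(z_+)-V(z_-)-2\beta\ln\Lambda+\Big(\beta\,\partial_\beta\ln\frac{\Gamma(1+\beta)}{\Gamma(1-\beta)}-2\beta\Big)+\Boh(r^{-2}\ln r).
\]
By \cite[(5.17.4)]{DLMF},
\[
\partial_\beta\ln G(1+\beta)=\tfrac12\ln(2\pi)-\tfrac12-\beta+\beta\,\partial_\beta\ln\Gamma(1+\beta).
\]
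The term in large parentheses is therefore $\partial_\beta\ln(G(1+\beta)G(1-\beta))$. We integrate from $\beta=0$, where $F=0$, and use $G(1)=1$:
\begin{equation}\label{eq:sharp}
F(s;\gamma,\rho)=\beta\big(V(z_+)-V(z_-)\big)-\beta^2\ln\Lambda+\ln\big(G(1+\beta)G(1-\beta)\big)+\Boh(s^{-\frac23}\ln s).
\end{equation}

It remains to expand the first two terms. By \eqref{eq:saddle},
\begin{equation}\label{eq:Lambda}
\Lambda=9r^2\big(1+\Boh(r^{-1})\big).
\end{equation}
Since $V'(z_0)=-\rho r+\Boh(1)$, Taylor's formula gives
\[
V(z_+)=V(z_0)-\frac{V'(z_0)^2}{2V''(z_0)}+\Boh(r^{-1})
=\frac32r^2z_0^2-\rho rz_0-\frac{\alpha\pi i}3-\frac{\rho^2}6+\Boh(r^{-1}).
\]
As $V(z_-)=\overline{V(z_+)}$, it follows that
\begin{equation}\label{eq:dV}
V(z_+)-V(z_-)=\frac{3\sqrt3\,i}2r^2-\sqrt3\,\rho i\,r-\frac{2\alpha\pi i}3+\Boh(r^{-1}).
\end{equation}
Substituting \eqref{eq:Lambda}, \eqref{eq:dV} and $r=s^{1/3}$ into \eqref{eq:sharp} yields \eqref{eq:main}, with the stated uniformity. \qed

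\subsection{Proof of Theorem \ref{thm:H}}

We show that $\partial_sF$ has the expansion \eqref{eq:Hasy}, and then that $\partial_sF=H$ for a solution of \eqref{eq:system}.

\paragraph{Asymptotics of $\partial_sF$.}
Here $\beta$ is purely imaginary, so $*$ acts on constants as complex conjugation. By \eqref{eq:ds}, \eqref{eq:Yasy} and \eqref{eq:abc},
\begin{equation}\label{eq:dsF}
r\,\partial_sF=\beta\Big(\frac1{z_-}-\frac1{z_+}\Big)+2\,\Re\Xi+\Boh(r^{-3}),\qquad \Xi:=a_0'(0)+\frac{b(0)C}{z_+^2}.
\end{equation}
The number $y=1/z_-$ solves $y^3-\alpha r^{-2}y^2-\rho r^{-1}y+1=0$. Hence $y=z_0+\frac{\rho}{3rz_0}+\frac\alpha{3r^2}+\Boh(r^{-3})$, and
\begin{equation}\label{eq:first}
\beta\Big(\frac1{z_-}-\frac1{z_+}\Big)=\sqrt3\,\beta i\Big(1-\frac\rho{3r}\Big)+\Boh(r^{-3}).
\end{equation}

To find $d$ in \eqref{eq:a0}, put $x=z-z_+$ and $\lambda:=V'''(z_+)/(6V''(z_+))=-1/(3z_+)+\Boh(r^{-1})$. By \eqref{eq:zeta},
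\[
\zeta=\zeta'(z_+)\,x\,\big(1+\lambda x+\Boh(x^2)\big),\qquad E^2=E(z_+)^2\big(1-2\beta(\lambda+\Delta^{-1})x+\Boh(x^2)\big).
\]
The value of $b-(W_1)_{12}$ at $z_+$ is thus $B^*/\Delta+B(\lambda+2\beta\lambda+2\beta/\Delta)$, and the residue of $(W_2)_{11}$ is $-\lambda\beta(\beta-1)/V''(z_+)$. Using \eqref{eq:BC}, we find
\[
d=\frac{B^*C}\Delta-\frac{\beta^2}{V''(z_+)}\Big(3\lambda+\frac2\Delta\Big),\qquad
\Xi=\frac{\beta^2}{V''(z_+)z_+^2}\Big(\frac1{z_+}+3\lambda+\frac2\Delta\Big)-\frac{B^*C}{z_+z_-\Delta}.
\]
Now $B^*C=(\beta/V''(z_-))\,C/C^*$. Since $w_0^2=e^{V(z_+)-V(z_-)}$, formulas \eqref{eq:ratio}, \eqref{eq:Lambda} and \eqref{eq:dV} give $C/C^*=-e^{2i\psi(s)}+\Boh(r^{-1})$. Therefore
\[
\Xi=\frac{2\beta^2z_0^{-2}+\beta e^{2i\psi(s)}}{3\sqrt3\,i\,r^2}+\Boh(r^{-3}),\qquad
2\,\Re\Xi=-\frac{2\beta^2}{3r^2}-\frac{2\beta i\cos(2\psi(s))}{3\sqrt3\,r^2}+\Boh(r^{-3}).
\]
Together with \eqref{eq:dsF} and \eqref{eq:first}, this is \eqref{eq:Hasy} for $\partial_sF$.

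\paragraph{The Hamiltonian system.}
We follow the method of Tracy and Widom \cite{TW}. Let $0<\gamma\le1$ and $T=\gamma\mathcal K_{s,\alpha}$. The determinant $\det(I-T)$ is nonnegative, nonincreasing and analytic in $s$, and it tends to $1$ as $s\to0^+$. It therefore never vanishes. If $\cR_T$ is the kernel of $(I-T)^{-1}T$, then $\partial_sF=-\cR_T(s,s)$. Since $T(x,y)=\Boh(y^\alpha)$, the Neumann series shows that $\partial_sF=\Boh(s^\alpha)$ as $s\to0^+$. It remains to identify $-\cR_T(s,s)$ with $H$.

Take $r=1$ in \eqref{eq:V}, and define
\[
f_k(x):=\frac1{2\pi i}\int_{\Sigma_1}(-z)^{3-k}e^{V(z;x)}\frac{\ud z}z,\qquad
m_j(y):=\frac\gamma{2\pi i}\int_{\Sigma_2}u^{j}e^{-V(u;y)}\frac{\ud u}u,
\]
\[
\bv f:=(f_1,f_2,f_3)^t,\qquad \bv n:=(1,\rho,-\alpha)^t,\qquad \bv g=(g_1,g_2,g_3)^t:=-m_0\bv n+(0,m_1,\rho m_1-m_2)^t .
\]
Differentiation under the integral signs gives
\begin{equation}\label{eq:der}
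\bv f'=\mathsf A\bv f+f_3'\bv e_3,\qquad \bv g'=-\mathsf A^t\bv g+g_1'\bv n,\qquad (\partial_x+\partial_y)T(x,y)=f_3'(x)g_1'(y).
\end{equation}
The integrals of $\partial_ze^{V(z;x)}$ and $\partial_ue^{-V(u;y)}$ vanish. So does the double integral of $\partial_z(z^2k)+\partial_u(u^2k)$, where $k$ is the integrand of \eqref{eq:K2}. As $z^2V'(z;x)=z^3-\rho z^2-\alpha z+x$, these three facts read
\begin{equation}\label{eq:mult}
xf_3'=\bv n^t\bv f,\qquad yg_1'=-\bv e_3^t\bv g,\qquad (x-y)T(x,y)=\bv f(x)^t\bv g(y).
\end{equation}

Some care is needed at $0$ when $\alpha\le0$. For $g$ integrable and smooth on $(0,s]$, we regard $g'$ as the functional
\[
\int_0^s\varphi g':=\varphi(s)g(s)-\int_0^s\varphi'g,\qquad\varphi\in C^1[0,s].
\]
The operator $I-T$ is invertible on $C^1[0,s]$, so $I-T^t$ is invertible on the dual space. The rescaling after \eqref{eq:K2} shows that $\bv g-g_1\bv n$, $yg_1$ and $T(x,y)-f_3'(x)g_1(y)$ are $y^{\alpha+1}$ times analytic functions. They vanish at $y=0$, so \eqref{eq:der} and \eqref{eq:mult} also hold as identities between functionals. Put
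\[
\bv F:=(I-T)^{-1}\bv f,\quad \phi:=(I-T)^{-1}f_3',\quad \bv G:=(I-T^t)^{-1}\bv g,\quad \chi:=(I-T^t)^{-1}g_1',
\]
\[
\bv q_0:=\bv e_3+\int_0^s\bv Fg_1',\qquad \bv p_0:=\bv n+\int_0^s\bv Gf_3',\qquad \bv q_1:=\bv F(s),\qquad \bv p_1:=-\bv G(s).
\]

Commuting $(I-T)^{-1}$ with multiplication by $x$ and using \eqref{eq:mult}, we get
\begin{equation}\label{eq:TW1}
(x-y)\cR_T(x,y)=\bv F(x)^t\bv G(y),\qquad x\phi(x)=\bv p_0^t\bv F(x),\qquad y\chi(y)=-\bv q_0^t\bv G(y).
\end{equation}
Next we differentiate $\bv F=\bv f+T\bv F$ and $\bv G=\bv g+T^t\bv G$, use \eqref{eq:der}, and integrate by parts. This gives
\begin{equation}\label{eq:TW2}
\partial_x\bv F=\mathsf A\bv F+\phi\,\bv q_0-\cR_T(x,s)\bv F(s),\qquad
\partial_y\bv G=-\mathsf A^t\bv G+\chi\,\bv p_0-\cR_T(s,y)\bv G(s).
\end{equation}
Differentiating the same two equations in $s$ gives $\partial_s\bv F(x)=\cR_T(x,s)\bv F(s)$ and $\partial_s\bv G(y)=\cR_T(s,y)\bv G(s)$. The total derivatives in $s$ are therefore
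\[
\bv q_0'=\chi(s)\bv q_1,\qquad \bv q_1'=\mathsf A\bv q_1+\phi(s)\bv q_0,\qquad
\bv p_0'=-\phi(s)\bv p_1,\qquad \bv p_1'=-\mathsf A^t\bv p_1-\chi(s)\bv p_0 .
\]
By \eqref{eq:TW1}, $s\phi(s)=\bv p_0^t\bv q_1$, $s\chi(s)=\bv p_1^t\bv q_0$ and $\bv p_1^t\bv q_1=0$. By \eqref{eq:TW1} and \eqref{eq:mult},
\[
\bv p_0^t\bv q_0=\bv p_0^t\bv e_3+\int_0^sx\phi\,g_1'=-\alpha+\int_0^s\phi g_3-\int_0^s\phi g_3=-\alpha .
\]
Thus \eqref{eq:system} holds. Finally, \eqref{eq:TW1} and \eqref{eq:TW2} give
\[
-\cR_T(s,s)=\bv p_1^t\,\partial_x\bv F(s)=\bv p_1^t\mathsf A\bv q_1+\phi(s)\,\bv p_1^t\bv q_0=H(s),
\]
and Theorem \ref{thm:H} is proved. \qed

\appendix

\section{Parabolic cylinder parametrix}\label{app}

Let $\gamma=1-e^{2\beta\pi i}$ with $|\Re\beta|<1$, and set
\begin{equation}\label{eq:bc}
\mathfrak b:=\frac{\sqrt{2\pi}\,i\,e^{2\beta\pi i}}{\Gamma(-\beta)},\qquad
\mathfrak c:=\frac{\Gamma(1-\beta)}{\sqrt{2\pi}\,i\,e^{2\beta\pi i}},\qquad\text{so that}\quad\mathfrak b\mathfrak c=-\beta .
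\end{equation}

\begin{lemma}\label{lem:PC}
Let $Q_1,\dots,Q_4$ be the matrices \eqref{eq:Q} with $w=e^{\zeta^2/2}$. There is a matrix $Z(\zeta)$, entire in $\zeta$ and analytic in $\beta$, such that $\det Z=1$ and
\[
Z(\zeta)Q_j\,\zeta^{-\beta\sigma_3}=
\begin{pmatrix}1+\frac{\beta(\beta-1)}{2\zeta^2}+\Boh(\zeta^{-4})&\frac{\mathfrak b}\zeta+\Boh(\zeta^{-3})\\[4pt]
\frac{\mathfrak c}\zeta+\Boh(\zeta^{-3})&1-\frac{\beta(\beta+1)}{2\zeta^2}+\Boh(\zeta^{-4})\end{pmatrix}
\]
as $\zeta\to\infty$ in the sector $|\arg\zeta-(2j-3)\frac\pi4|<\frac\pi2$, for $j=1,\dots,4$. The estimate is uniform in closed subsectors and locally uniform in $\beta$.
\end{lemma}

\begin{proof}
The parabolic cylinder function $D_\nu(\zeta)$ is entire in $\nu$ and $\zeta$. It satisfies \cite[\S\S16.5--16.52]{WW}
\begin{align*}
D_\nu(\zeta)&=\zeta^\nu e^{-\zeta^2/4}\Big(1-\frac{\nu(\nu-1)}{2\zeta^2}+\Boh(\zeta^{-4})\Big),\qquad |\arg\zeta|<\frac{3\pi}4,\\
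D_\nu(\zeta)&=e^{\nu\pi i}D_\nu(-\zeta)+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}e^{(\nu+1)\pi i/2}D_{-\nu-1}(-i\zeta),
\end{align*}
where the first formula is uniform in closed subsectors and for bounded $\nu$. For $k\in\mathbb Z$, put $h^{(k)}_\nu(\zeta):=e^{k\nu\pi i/2}e^{(-1)^k\zeta^2/4}D_\nu(i^{-k}\zeta)$. The two formulas become
\begin{gather}
h^{(k)}_\nu=\zeta^\nu\Big(1-(-1)^k\frac{\nu(\nu-1)}{2\zeta^2}+\Boh(\zeta^{-4})\Big),\qquad \Big|\arg\zeta-\frac{k\pi}2\Big|<\frac{3\pi}4,\label{eq:hasy}\\
h^{(k+2)}_\nu-h^{(k)}_\nu=\frac{\sqrt{2\pi}\,i^ke^{(k+1)\nu\pi i}}{\Gamma(-\nu)}\,w^{(-1)^k}h^{(k+1)}_{-\nu-1}.\label{eq:hconn}
\end{gather}
Define the columns $\bv u_k:=(h^{(k)}_\beta,\ \mathfrak c\,h^{(k)}_{\beta-1})^t$ and $\bv v_k:=(\mathfrak b\,h^{(k)}_{-\beta-1},\ h^{(k)}_{-\beta})^t$. By \eqref{eq:hconn} and $\Gamma(\beta)\Gamma(1-\beta)=\pi/\sin(\beta\pi)$,
\[
\bv v_0=\bv v_2+\gamma w\,\bv u_1,\qquad \bv u_3=\bv u_1+\frac{\bv v_2}{w},\qquad \bv u_{-1}=\bv u_1+\frac{\bv v_0}{(1-\gamma)w}.
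\]
For $Z:=(\bv u_1,\bv v_2)$ these relations say that
\[
ZQ_1=(\bv u_{-1},\bv v_0),\quad ZQ_2=(\bv u_1,\bv v_0),\quad ZQ_3=(\bv u_1,\bv v_2),\quad ZQ_4=(\bv u_3,\bv v_2).
\]
The expansions now follow from \eqref{eq:hasy}. The entire function $\det Z$ tends to $1$ at infinity, so it equals $1$.
\end{proof}

\end{document}
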